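# A short proof of existence for ergodic mean field games with Hörmander diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Dragoni and Feleqi on ergodic mean field games driven by Hörmander vector fields. The proof rests on an elementary estimate for the logarithm of the ratio of two invariant densities. This estimate shows that the density is continuous, is strictly positive and depends continuously on the drift. It also gives the a priori bound for the Hamilton–Jacobi equation. One fixed point argument then solves the ergodic system directly. We also recover their theorem on discounted systems with quadratic Hamiltonians.

## 1. Introduction

Let $\mathbb T=\mathbb R^d/\mathbb Z^d$. Let $X_1,\dots,X_n$ be smooth vector fields on $\mathbb T$ which, together with their iterated brackets, span $\mathbb R^d$ at every point. Put $a_j=\operatorname{div}X_j$, so that $X_j^*=-X_j-a_j$, and write

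$$
Du=(X_1u,\dots,X_nu),\qquad D^*F=\sum_jX_j^*F_j,\qquad \mathcal L=-\tfrac12\sum_jX_j^2 .
$$

The space $C_X^2$ consists of the continuous functions $u$ whose derivatives $X_ju$ and $X_iX_ju$ along the flows exist and are continuous. Let

$$
\mathcal P=\Big\{m\in C(\mathbb T):\ m>0,\ \int m=1\Big\},
$$

with the uniform topology.

"Hölder" means Hölder continuous with some positive exponent for the Euclidean distance. The Carnot–Carathéodory distance gives the same class, because $C^{-1}|x-y|\le d_{CC}(x,y)\le C|x-y|^{1/k}$ for some $k$ [NSW].

Throughout we assume:

- $H:\mathbb T\times\mathbb R^n\to\mathbb R$ is locally Hölder.
- $g:\mathbb T\times\mathbb R^n\to\mathbb R^n$ is continuous.
- $V:\mathcal P\to C(\mathbb T)$ is continuous, $\sup_m\|V[m]\|_\infty<\infty$, and each $V[m]$ is Hölder.

**Theorem A.** *If $|H(x,q)|\le K(1+|q|)$, there is $(\lambda,u,m)\in\mathbb R\times C_X^2\times\mathcal P$ such that $\int u=0$ and*

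$$
\mathcal Lu+\lambda+H(x,Du)=V[m],\qquad \mathcal L^*m-D^*\big(m\,g(x,Du)\big)=0 .
$$

**Theorem B.** *If $|H(x,q)|\le K(1+|q|^2)$ and $\rho>0$, there is $(u,m)\in C_X^2\times\mathcal P$ such that*

$$
\mathcal Lu+\rho u+H(x,Du)=V[m],\qquad \mathcal L^*m-D^*\big(m\,g(x,Du)\big)=0 .
$$

In both theorems the first equation holds pointwise and the second in distributions.

### Previous work

Ergodic mean field games were introduced by Lasry and Lions [LL]. See also [BF] for uniformly elliptic systems. Theorem A is the main existence theorem of Dragoni and Feleqi [DF, Theorem 4.1], and Theorem B is [DF, Theorem 3.1]. They assume in addition that $g$ is Hölder and that $V$ is bounded in a fixed Hölder space.

Later work treats quadratic Hamiltonians through the Hopf–Cole transform [FGT], and time-dependent systems [MMM, JRWX]. To my knowledge, [DF] contains the only previous proof of Theorem A for general Hörmander fields. That proof first establishes Theorem B and then lets $\rho\to0$.

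### What is new

The contribution is a simpler proof. Its main step is the estimate

$$
\|\log m_b-\log m_c\|_\infty\le \kappa\, e^{\kappa\|c\|_\infty/2}\,\|b-c\|_\infty
$$

for the invariant densities associated with continuous drifts $b$ and $c$ (Proposition 2). The two proofs of Theorem A compare as follows.

| Step | In [DF] | Here |
|---|---|---|
| Bounds and positivity for $m$ | Gaussian heat kernel bounds for operators with Hölder drift, and a Doeblin ergodic theorem | Integration by parts on level sets |
| Oscillation bound for $u$ | Blow-up, quasilinear Hölder estimates, viscosity solutions and a nonlinear strong maximum principle | Testing the density equation with $u$ and $u^2$ |
| Bounds for derivatives of $u$ | Quasilinear $C^{1,\alpha}$ theory and Schauder theory | The $L^p$ estimate for $\mathcal L$ |
| Existence | A fixed point for each $\rho>0$, followed by a limit | One fixed point |

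None of the tools in the middle column is used here, apart from the fixed point theorem, and no result of [DF] is used. From subelliptic regularity theory we quote only three classical linear facts with smooth coefficients, stated in Section 2. Theorem A is proved in Sections 3–5. Section 6 is needed only for Theorem B.

The individual techniques have precedents. Lemma 1 is the level set argument of De Giorgi and Stampacchia [S]. Estimating the logarithm of a solution goes back to Moser [M]. Positivity for noncoercive elliptic equations is studied in [DV], and integral estimates for the ratio of two invariant densities appear in [BKS]. The Fredholm alternative is also used in [DF] to produce a stationary solution. Lemma 4 is a standard type of interpolation argument. Section 6 adapts the method of Tomi [T] and Amann–Crandall [AC].

## 2. Preliminaries

### Normalisation

Let $A=D^*D$. Then

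$$
2\mathcal Lu=Au+a\cdot Du,\qquad 2\mathcal L^*m=Am+D^*(ma).
$$

Multiply the equations by $2$, and rename $(2H+a\cdot q,\ 2g-a,\ 2V,\ 2\lambda,\ 2\rho)$ as $(H,g,V,\lambda,\rho)$. All hypotheses are preserved, with a new $K$. The ergodic system becomes

$$
Au+\lambda+H(x,Du)=V[m],\qquad Am=D^*\big(m\,g(x,Du)\big). \tag{1}
$$

The discounted system is (1) with $\rho u$ in place of $\lambda$.

### Quoted results

Let $W^{k,p}$ be the completion of $C^\infty(\mathbb T)$ for the norm $\|u\|_{k,p}=\sum_{i\le k}\|D^iu\|_p$, viewed as a subspace of $L^p$. Lipschitz functions belong to $W^{1,2}$, by mollification. For $1<p<\infty$ we use the following facts.

**(F1)** (Hörmander [H].) Let $Y$ be a smooth vector field and $\psi$ a smooth function. If $u$ is a distribution and $(\sum_jX_j^2+Y+\psi)u$ is smooth, then $u$ is smooth.

**(F2)** (Rothschild–Stein [RS, Theorem 13].) There is $s>0$, independent of $p$, such that $W^{1,p}$ embeds continuously in the Euclidean Bessel potential space $H^{s,p}(\mathbb T)$.

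**(F3)** (Rothschild–Stein [RS, Theorem 16].) For smooth $u$, we have $\|u\|_{2,p}\le C_p(\|\mathcal Lu\|_p+\|u\|_p)$.

The sources state these results locally, and a finite cover gives them on $\mathbb T$.

We also use Schaefer's theorem [GT, Theorem 11.3]. A continuous map $T$ of a Banach space into itself has a fixed point if it sends bounded sets to precompact sets and the set $\{q:\ q=\sigma T(q)\text{ for some }\sigma\in[0,1]\}$ is bounded.

### Routine consequences

By (F2) and the Euclidean embedding theorems, $W^{1,p}$ embeds compactly in $L^p$, and $W^{1,2}$ embeds in $L^r$ for some $r\in(2,\infty)$. Fix an integer $p_0>\max(2,d/s)$. Then $W^{1,p_0}$ embeds in a Hölder space, and so compactly in $C(\mathbb T)$.

If $Dv=0$, all brackets of the $X_j$ annihilate the distribution $v$, so $v$ is constant. The usual compactness proof of Poincaré's inequality therefore applies, and gives

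$$
\Big\|v-\int v\Big\|_r\le S\|Dv\|_2\qquad(v\in W^{1,2}). \tag{2}
$$

Let $2\le p<\infty$. Since $W^{2,p}$ embeds compactly in $W^{1,p}$, Ehrling's lemma gives $\|u\|_{1,p}\le\varepsilon\|u\|_{2,p}+C_\varepsilon\|u\|_2$ for every $\varepsilon>0$. Lower order terms can thus be absorbed in (F3). If $\|b\|_\infty\le M$ and $0\le\rho\le M$, then

$$
\|u\|_{2,p}\le C_{M,p}\big(\|Au-b\cdot Du+\rho u\|_p+\|u\|_2\big)\qquad(u\in W^{2,p}). \tag{3}
$$

All constants may depend on the vector fields. We write $\mathcal E=C(\mathbb T;\mathbb R^n)$, with the uniform norm.

## 3. The invariant density

**Lemma 1.** *There is a constant $\kappa$ with the following property. Let $w$ be Lipschitz and $B\ge0$. Suppose that $\int_E|Dw|^2\le B^2|E|$ for every set $E$ of the form $\{w>t\}$ or $\{w<t\}$. Then $\max w-\min w\le\kappa B$.*

*Proof.* It suffices to treat $B>0$. After subtracting a median, we may assume that $\{w>0\}$ and $\{w<0\}$ have measure at most $1/2$. Put $\mu(t)=|\{w>t\}|$.

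For $t\ge0$, the function $v=(w-t)_+$ vanishes on at least half of $\mathbb T$, so $\int v\le2\|v-\int v\|_1$. Hence $\|v\|_r\le3S\|Dv\|_2$ by (2). Chebyshev's inequality gives

$$
h\,\mu(t+h)^{1/r}\le3SB\,\mu(t)^{1/2}\qquad(h>0).
$$

Set $t_1=0$ and $t_{k+1}=t_k+3SB\,2^{(k+1)/r-k/2}$. By induction, $\mu(t_k)\le2^{-k}$. Since $r>2$, the $t_k$ increase to $CB$, where $C$ depends only on $S$ and $r$. Thus $w\le CB$. The same argument applies to $-w$. ∎

**Proposition 2.** *There is a map $b\mapsto m_b$ from $\mathcal E$ to $\mathcal P$, with $m_0=1$, such that*

$$
\int m_b\,(A\varphi-b\cdot D\varphi)=0\qquad(\varphi\in C^\infty), \tag{4}
$$

$$
\|\log m_b-\log m_c\|_\infty\le\kappa\,e^{\kappa\|c\|_\infty/2}\,\|b-c\|_\infty\qquad(b,c\in\mathcal E). \tag{5}
$$

*In particular, the map is continuous and $\|\log m_b\|_\infty\le\kappa\|b\|_\infty$.*

*Proof.* **Step 1: a nonzero solution.** Let $b$ be smooth. For $v\in L^2$, the Riesz representation theorem and (2) give a unique $Rv\in W^{1,2}$ of mean zero such that

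$$
\int D(Rv)\cdot D\varphi=\int v\,b\cdot D\varphi\qquad(\varphi\in W^{1,2}).
$$

The operator $R$ is bounded from $L^2$ to $W^{1,2}$, hence compact on $L^2$. By the Fredholm alternative, either $m-Rm=0$ has a nonzero solution or $m-Rm=1$ has a solution. In both cases we obtain a nonzero $m\in W^{1,2}$ with

$$
\int(Dm-mb)\cdot D\varphi=0\qquad(\varphi\in W^{1,2}). \tag{6}
$$

By (F1), $m$ is smooth. Changing its sign if necessary, we assume $\max m>0$.

**Step 2: the ratio of two solutions.** Suppose that a smooth function $\nu>0$ solves (6) with a smooth drift $c$ in place of $b$. Put $z=m/\nu$. Then

$$
Dm-mb=\nu\big(Dz-z(b-c)\big)+z\,(D\nu-\nu c).
$$

Multiply this identity by $\theta(z)Dz$, where $\theta\in C(\mathbb R)$, and integrate. Both $\theta(z)Dz$ and $z\theta(z)Dz$ have the form $D\varphi$ with $\varphi\in C^1$. So the left side and the last term integrate to zero, by the equations for $m$ and $\nu$. What remains is

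$$
\int\nu\,\theta(z)\,|Dz|^2=\int\nu\,\theta(z)\,z\,(b-c)\cdot Dz .
$$

Let $0<\varepsilon<\max z$, and let $I\subset(\varepsilon,\infty)$ be an open interval. By bounded pointwise approximation we may take $\theta(\tau)=\tau^{-2}\mathbf 1_I(\tau)$. The Cauchy–Schwarz inequality then gives

$$
\int_{\{z\in I\}}\nu\,|D\log z|^2\le\int_{\{z\in I\}}\nu\,|b-c|^2 . \tag{7}
$$

The function $w=\log\max(z,\varepsilon)$ is Lipschitz, and $Dw=0$ almost everywhere on $\{z\le\varepsilon\}$. Each set $\{w>t\}$ or $\{w<t\}$ meets $\{z>\varepsilon\}$ in a set of the form $\{z\in I\}$. By (7), Lemma 1 applies with

$$
B=\Big(\frac{\max\nu}{\min\nu}\Big)^{1/2}\|b-c\|_\infty .
$$

It gives $\max(\min z,\varepsilon)\ge e^{-\kappa B}\max z$. Letting $\varepsilon\to0$, we obtain

$$
\min z\ge e^{-\kappa B}\max z>0. \tag{8}
$$

**Step 3: conclusion.** First take $c=0$ and $\nu=1$. Then (8) shows that $m>0$ and $\max m/\min m\le e^{\kappa\|b\|_\infty}$. For each smooth $b$, choose such an $m$ and put $m_b=m/\int m$. In particular, $m_0=1$.

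Next take $m=m_b$ and $\nu=m_c$. Both have integral one, so $\min z\le1\le\max z$. Thus (8) gives $\|\log z\|_\infty\le\kappa B$, which proves (5) for smooth drifts.

By (5), the map $b\mapsto\log m_b$ is Lipschitz on uniformly bounded sets of smooth drifts. It therefore extends continuously to a map $\mathcal E\to C(\mathbb T)$. Exponentiating defines a continuous, strictly positive $m_b$ for every $b\in\mathcal E$. The normalisation $\int m_b=1$ and the relations (4) and (5) pass to uniform limits. ∎

## 4. The linear ergodic equation

**Lemma 3.** *Let $2\le p<\infty$, and let $b\in\mathcal E$ with $\|b\|_\infty\le M$. Suppose that $u\in W^{2,p}$ and $\lambda\in\mathbb R$ satisfy*

$$
Au-b\cdot Du+\lambda=f,\qquad \int u=0 .
$$

*Then $\|u\|_{2,p}\le C_{M,p}\|f\|_p$.*

*Proof.* Regard the equation as the definition of $f$. By density we may assume that $u$ is smooth. Take $\varphi=u$ and $\varphi=u^2$ in (4). Since $A(u^2)=2uAu-2|Du|^2$, we get

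$$
\lambda=\int m_bf,\qquad \int m_b|Du|^2=\int m_b\,u\,(f-\lambda).
$$

Because $e^{-\kappa M}\le m_b\le e^{\kappa M}$, these identities give $\|Du\|_2^2\le C_M\|u\|_2\|f\|_2$. With (2), we obtain $|\lambda|+\|u\|_2\le C_M\|f\|_2$. Now apply (3). ∎

For smooth $f$, the Riesz theorem and (2) give a unique $Gf\in W^{1,2}$ with

$$
AGf+\int f=f,\qquad\int Gf=0. \tag{9}
$$

By (F1), $Gf$ is smooth. By Lemma 3 with $b=0$, the operator $G$ extends to a bounded operator $L^p\to W^{2,p}$ for every $2\le p<\infty$. The extensions are consistent and still satisfy (9).

**Lemma 4.** *If $u\in W^{2,2}$ and $Au$ is Hölder, then $u\in C_X^2$.*

*Proof.* Put $f=Au$, and let $\gamma$ be a Hölder exponent of $f$. By Lemma 3, $u-Gf$ is constant.

By the closed graph theorem, $G$ is continuous on the Fréchet space $C^\infty(\mathbb T)$. So there is $N$ such that $\|Gh\|_{C^3}\le C\|h\|_{C^N}$ for all smooth $h$, in the ordinary Euclidean norms.

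Let $f_k$ be the standard mollification of $f$ at scale $2^{-k}$, and put $h_k=f_{k+1}-f_k$. Then $\|h_k\|_\infty\le C2^{-k\gamma}$ and $\|h_k\|_{C^N}\le C2^{kN}$. Let $v_k$ be any of $Gh_k$, $X_jGh_k$, $X_iX_jGh_k$. For every $2\le p<\infty$,

$$
\|v_k\|_p\le C_p2^{-k\gamma},\qquad \operatorname{Lip}(v_k)\le C2^{kN}.
$$

Compare $v_k$ with its averages over cubes of side $\delta=2^{-k(N+1)}$. This gives

$$
\|v_k\|_\infty\le\delta^{-d/p}\|v_k\|_p+\sqrt d\,\delta\operatorname{Lip}(v_k)
\le C_p2^{-k(\gamma-(N+1)d/p)}+C2^{-k}.
$$

The right side is summable once $p>(N+1)d/\gamma$. Hence the smooth functions $Gf_k$ converge uniformly, together with their first and second derivatives along the fields. Their limit is $Gf$, which therefore belongs to $C_X^2$. ∎

## 5. Proof of Theorem A

For $q\in\mathcal E$, define

$$
m(q)=m_{g(\cdot,q(\cdot))},\qquad \Phi(q)=V[m(q)]-H(\cdot,q(\cdot)),\qquad T(q)=DG\Phi(q).
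$$

By Proposition 2, the map $\Phi:\mathcal E\to C(\mathbb T)$ is continuous. It is bounded on bounded sets, and $\Phi(q)$ is Hölder whenever $q$ is. The operator $DG$ maps $C(\mathbb T)$ boundedly into $(W^{1,p_0})^n$. So $T:\mathcal E\to\mathcal E$ is continuous, sends bounded sets to precompact sets, and takes Hölder values.

Suppose that $q=\sigma T(q)$ with $0\le\sigma\le1$. Put $u=\sigma G\Phi(q)$ and $\lambda=\sigma\int\Phi(q)$. By (9),

$$
Du=q,\qquad\int u=0,\qquad Au+\lambda+\sigma H(x,q)=\sigma V[m(q)]. \tag{10}
$$

Let $h=H(x,q)/(1+|q|^2)$. The functions $h$ and $hq$ are continuous, and linear growth gives $|h|\le2K$ and $|hq|\le2K$. Since $H(x,q)=h+hq\cdot Du$, we can rewrite (10) as

$$
Au+\sigma hq\cdot Du+\lambda=\sigma\big(V[m(q)]-h\big).
$$

Lemma 3, with $b=-\sigma hq$, bounds $\|u\|_{2,p_0}$ independently of $q$ and $\sigma$. It therefore bounds $\|q\|_\infty$.

By Schaefer's theorem, $T$ has a fixed point $q$. Define $u$ and $\lambda$ as above with $\sigma=1$, and let $m=m(q)\in\mathcal P$. By (10) and (4), the triple $(\lambda,u,m)$ solves (1). Finally, $q=T(q)$ is Hölder, so $Au=\Phi(q)-\lambda$ is Hölder. Lemma 4 gives $u\in C_X^2$. ∎

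## 6. Proof of Theorem B

Write $p=p_0$. Constants may now depend on $\rho$. We begin with three observations.

First, integration by parts gives $\rho\|z\|_2\le\|Az+\rho z\|_2$. So (3) yields

$$
\|z\|_{2,p}\le C\|Az+\rho z\|_p\qquad(z\in W^{2,p}). \tag{11}
$$

As in the construction of $G$, the Riesz theorem, (F1) and density give a bounded inverse $G_\rho=(A+\rho)^{-1}:L^p\to W^{2,p}$. If $f$ is Hölder, so is $AG_\rho f=f-\rho G_\rho f$. In that case $G_\rho f\in C_X^2$, by Lemma 4.

Second, for smooth $z$, integration by parts and Hölder's inequality give

$$
\int|Dz|^{2p}=\int z\,D^*\big(|Dz|^{2p-2}Dz\big)\le C\|z\|_\infty\|Dz\|_{2p}^{2p-2}\|z\|_{2,p}.
$$

By density,

$$
\|Dz\|_{2p}^2\le C\|z\|_\infty\|z\|_{2,p}\qquad(z\in W^{2,p}). \tag{12}
$$

Third, at a maximum point of $z\in C_X^2$ we have $Dz=0$ and $Az\ge0$. This follows by restricting $z$ to the integral curve of each $X_j$ through that point.

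Let $\Phi$ be as in Section 5. The map $T_\rho=DG_\rho\Phi$ is continuous, sends bounded sets to precompact sets, and takes Hölder values. A fixed point $q$ gives the required solution $u=G_\rho\Phi(q)$, $m=m(q)$. By Schaefer's theorem, it remains to bound the solutions of $q=\sigma T_\rho(q)$ with $0\le\sigma\le1$.

For such a $q$, put $u=\sigma G_\rho\Phi(q)\in C_X^2\cap W^{2,p}$. Then $Du=q$ and

$$
Au+\rho u=\beta\,(1+|Du|^2),\qquad \beta=\frac{\sigma\Phi(q)}{1+|q|^2}.
$$

The function $\beta$ is Hölder, and $|\beta|\le M:=K+\sup_m\|V[m]\|_\infty$.

We join $0$ to $u$ in $N$ steps, with $N$ to be chosen. Put $Q(\xi)=\min(|\xi|^2,\|q\|_\infty^2)$, and consider

$$
Au_k+\rho u_k=\beta\,\big(k/N+Q(Du_k)\big),\qquad k=0,\dots,N.
$$

We can take $u_0=0$ and $u_N=u$. For each other $k$, the map $\xi\mapsto DG_\rho[\beta(k/N+Q(\xi))]$ on $\mathcal E$ is continuous and has precompact range, because $Q$ is bounded. It has a fixed point, which is Hölder. This gives a solution $u_k\in C_X^2\cap W^{2,p}$.

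Let $z=u_{k+1}-u_k$. At a maximum or minimum point of $z$ we have $Du_{k+1}=Du_k$, so subtracting the two equations there gives

$$
\|z\|_\infty\le\frac{M}{\rho N}.
$$

At every point we also have $|Az+\rho z|\le M(1+2|Dz|^2+3|Du_k|^2)$. By (11), (12) and the embedding $W^{1,p}\subset C(\mathbb T)$,

$$
\|z\|_{2,p}\le C_1\big(1+N^{-1}\|z\|_{2,p}+\|u_k\|_{2,p}^2\big),
$$

where $C_1$ depends only on $M$, $\rho$ and the vector fields. Fix an integer $N\ge2C_1$. Then

$$
\|u_{k+1}\|_{2,p}\le\|u_k\|_{2,p}+2C_1\big(1+\|u_k\|_{2,p}^2\big).
$$

Starting from $u_0=0$ and applying this inequality $N$ times bounds $\|u\|_{2,p}$, and hence $\|q\|_\infty$, independently of $q$ and $\sigma$. ∎

## 7. Remarks

**The density has finite energy.** For smooth $b$, inequality (7) with $\nu=1$ and $c=0$ gives $\|D\log m_b\|_2\le\|b\|_\infty$. The smooth approximations in Proposition 2 are therefore bounded in $W^{1,2}$. So $m_b\in W^{1,2}$ for every $b\in\mathcal E$, and $m_b$ satisfies (6). The densities in Theorems A and B are thus also weak solutions in the energy space used in [DF].

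**Linear growth cannot be replaced by a higher power in Theorem A.** Take $d=n=1$, $X_1=\partial_x$, $V=0$, $g=0$ and $\gamma>1$. In (1), let $H(x,q)=\chi(x)(M+|q|^\gamma)$, where $M>0$ and $\chi$ is smooth, equal to $1$ on $[0,\frac14]$ and to $-1$ on $[\frac12,\frac34]$. For any solution, $y=u'$ satisfies

$$
y'=\lambda+\chi\,(M+|y|^\gamma).
$$

If $\lambda\ge0$, then $y'\ge M+|y|^\gamma$ on the first interval. If $\lambda\le0$, then $-y'\ge M+|y|^\gamma$ on the second. In either case,

$$
\frac14\le\int_{\mathbb R}\frac{dy}{M+|y|^\gamma},
$$

which is false for large $M$.
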